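\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{prp}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Inscribed Trefoils by Sliding a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hugelmeyer proved that if the Conway polynomial of an analytic knot has nonzero quadratic term, then some six points of the knot, joined in order, form a trefoil. We give a short elementary proof. We shrink an inscribed polygon to a triangle by sliding one vertex along the knot, and show that any crossing change which alters the quadratic term produces an inscribed trefoil.
\end{abstract}

\section{Introduction}

A closed polygon is \emph{inscribed} in a knot if its vertices lie on the knot in the same cyclic order as on the polygon. Write $a_2$ for the coefficient of $z^2$ in the Conway polynomial. Our purpose is to give a simple proof of the following theorem of Hugelmeyer \cite{H}.

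\begin{thm}
Suppose that a knot $K$ with $a_2(K)\neq 0$ is parameterized by an analytic map $\gamma:\R/\Z\to\R^3$ whose derivative is nowhere zero. Then for some $0\leq t_1<\dots<t_6<1$, the hexagon with consecutive vertices $\gamma(t_1),\dots,\gamma(t_6)$ is a trefoil.
\end{thm}

We start with a finely inscribed polygon, fix a vertex $p$, and slide the next vertex along the knot, discarding the vertices it passes, until a triangle remains. Each time the edge leaving $p$ passes through another edge, $a_2$ changes by a linking number. If one of these linking numbers is nonzero, we find an inscribed \emph{hexagon} with the same double point and a nonzero linking number. One of the two resolutions of that hexagon is knotted, and so it is a trefoil.

The proof in \cite{H} intersects the space of inscribed hexagons with a $13$-dimensional manifold of prisms. It identifies the intersection class as a Vassiliev invariant, and then uses \v{C}ech cohomology and a case analysis to deal with planar configurations. Yoshida's work \cite{Y} on handedness and on smooth knots with odd $a_2$ builds on the same construction. We use no result from either paper, although the hexagon with two double points in Proposition \ref{unlinked} is a looser version of Hugelmeyer's prism, which has three. Sweeping a chord out from a fixed vertex is an old device, used for example by Alexander and Bishop \cite{AB} for the F\'ary--Milnor theorem. Computing $a_2$ from crossing changes is also standard, and the formula of Polyak and Viro \cite{PV}, which counts pairs of interleaved crossings, suggested looking for a second double point.

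\section{A Polygon in General Position}

We use the name $\gamma$ also for the image of $\gamma$. Apart from the homotopy invariance of the linking number, we need three standard facts about knots.
\begin{itemize}
\item[(A)] The unknot has $a_2=0$. If two knots differ by one crossing change, then their values of $a_2$ differ, up to sign, by the linking number of the two loops obtained by smoothing that crossing compatibly with the orientation. This is the skein relation \cite{CDM}.
\item[(B)] Every embedded hexagon is an unknot or a trefoil \cite[Theorem 1]{C}.
\item[(C)] There is a $\delta>0$ such that every polygon inscribed in $\gamma$, with consecutive parameters at most $\delta$ apart, is embedded and has the knot type of $K$. Indeed, the piecewise linear interpolant and its derivative are uniformly close to $\gamma$ and $\gamma'$, so the straight-line homotopy to $\gamma$ passes through embeddings.
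\end{itemize}

A \emph{chord} of an arc of $\gamma$ is a segment with both ends on the arc. We allow the ends to coincide, so each point of the arc counts as a chord. The chord $[\gamma(s),\gamma(t)]$ is \emph{short} if $0\leq t-s\leq\delta$. Short chords spanning disjoint arcs are disjoint, because they can be made edges or vertices of a single polygon as in (C).

From now on $\gamma$ is as in Theorem 1. In particular it is knotted, so it lies in no plane.

\begin{prp}\label{finite}
Every plane contains only finitely many points of $\gamma$. For every line $\ell$, there are only finitely many points of $\gamma$ at which the tangent line is coplanar with $\ell$.
\end{prp}

\begin{proof}
Both sets are zero sets of analytic functions on the circle, so it suffices to show that neither is all of $\gamma$. The first is not, since $\gamma$ is not planar. If the second were, then the angle around $\ell$ would be constant on some arc of $\gamma$. That arc would lie in a plane, contrary to the first statement.
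\end{proof}

The next proposition is the classical trisecant lemma.

\begin{prp}\label{trisecant}
Almost every $p\in\gamma$ has the following property: for almost every $v\in\gamma$, the line $pv$ contains no third point of $\gamma$.
\end{prp}

\begin{proof}
The map $\Phi(r,s,\tau)=(1-\tau)\gamma(r)+\tau\gamma(s)$ has Jacobian $\tau(1-\tau)D(r,s)$, where
\[ D(r,s)=\det\bigl(\gamma'(r),\ \gamma'(s),\ \gamma(s)-\gamma(r)\bigr). \]
By Proposition \ref{finite}, $D(r,\cdot)$ has finitely many zeros for each $r$, so the zero set of $D$ has measure zero. Where the Jacobian is nonzero, $\Phi^{-1}(\gamma)$ is a $1$-manifold, and the projection of this manifold to the $(r,s)$-torus also has measure zero. Any pair whose line contains a third point of $\gamma$ lies in one of these two null sets. Now apply Fubini's theorem.
\end{proof}

Fix a point $p$ with this property.

\begin{prp}\label{polygon}
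There is an inscribed polygon $p,v_1,\dots,v_n$ with short edges that satisfies the following conditions, where $\Pi_j$ is the plane through $p,v_j,v_{j+1}$ for $1\leq j<n$.
\begin{itemize}
\item[1)] No line $pv_j$ contains a third point of $\gamma$.
\item[2)] If $z\in\gamma\cap\Pi_j$ and $z\neq p,v_j$, then $\gamma$ is transverse to $\Pi_j$ at $z$, and $z\notin\Pi_i$ for all $i<j$.
\end{itemize}
\end{prp}

\begin{proof}
Choose the vertices one at a time, close to those of a very fine subdivision of $\gamma$. Suppose $v_1,\dots,v_j$ have been chosen. Consider the points of $\gamma$ other than $p$ and $v_j$ that lie in an earlier plane $\Pi_i$, or at which the tangent line is coplanar with the line $pv_j$. There are finitely many, and by 1) each spans a plane together with $pv_j$. Choose $v_{j+1}$ off these planes and satisfying 1). By Propositions \ref{finite} and \ref{trisecant}, almost every point of $\gamma$ will do.
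\end{proof}

\section{Polygons with a Double Point}

We call four distinct points $(p,x,w,y)$, in this cyclic order on $\gamma$, a \emph{cross} if
\begin{itemize}
\item the chords $[p,x]$ and $[w,y]$ meet in a single point $X$, interior to both;
\item the line $pw$ contains no third point of $\gamma$; and
\item $\gamma$ is transverse to the plane $\Pi$ of the four points wherever it meets $\Pi$, except possibly at $p$ and $w$.
\end{itemize}
Let $A$ be the closed arc of $\gamma$ running from $x$ to $w$, and $B$ the closed arc running from $y$ to $p$. Let $S$ and $T$ be the \emph{open} triangles $Xxw$ and $Xyp$ in $\Pi$. See Figure \ref{fig}. Note that $(w,y,p,x)$ is also a cross, with $A,S$ and $B,T$ interchanged.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!12] (0,0)--(2.6,0)--(0,-1.3)--cycle;
\fill[black!12] (0,0)--(-2.6,0)--(0,1.3)--cycle;
\draw[thick,->] (-2.6,0) node[left]{$p$} -- (2.6,0) node[right]{$x$};
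\draw[thick,->] (0,-1.3) node[left]{$w$} -- (0,1.3) node[right]{$y$};
\draw[dashed] (2.6,0) .. controls (3,-1.6) and (1,-2) .. (0,-1.3);
\draw[dashed] (0,1.3) .. controls (-1,2) and (-3,1.6) .. (-2.6,0);
\node at (0.3,0.25) {$X$};
\node at (0.8,-0.42) {$S$};
\node at (-0.8,0.42) {$T$};
\node at (2.5,-1.45) {$A$};
\node at (-2.5,1.45) {$B$};
\end{tikzpicture}
\caption{A cross. The arcs $A$ and $B$ are drawn schematically and do not lie in $\Pi$.}
\label{fig}
\end{figure}

An inscribed polygon $P$ \emph{completes} the cross if $[p,x]$ and $[w,y]$ are edges of $P$ and their crossing is its only self-intersection. Smoothing this crossing gives two disjoint loops
\[ L_1=(X',x,\dots,w),\qquad L_2=(X'',y,\dots,p), \]
where $X'\in S$ and $X''\in T$ are close to $X$. Let $\lambda(P)$ be their linking number. Since $\gamma$ is transverse to $\Pi$ at $x$, sliding $x$ along $\gamma$ through this position performs a crossing change. By (A), it changes $a_2$ by $\pm\lambda(P)$.

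\begin{prp}\label{hexagon}
If a hexagon $H$ completes a cross and $\lambda(H)\neq0$, then $\gamma$ has an inscribed trefoil with six vertices.
\end{prp}

\begin{proof}
Sliding $x$ slightly forward or slightly backward gives two embedded inscribed hexagons with different values of $a_2$. One of them is knotted, so it is a trefoil by (B).
\end{proof}

For the rest of this section, we fix a cross and \emph{assume that no hexagon inscribed in $\gamma$ is a trefoil.}

\begin{prp}\label{chords}
No chord of $A$ meets $T$, and no chord of $B$ meets $S$.
\end{prp}

\begin{proof}
By symmetry it is enough to prove the first statement. Suppose a chord $[u,u']$ of $A$ contains a point $z\in T$. We first arrange that $u$ and $u'$ lie strictly on opposite sides of $\Pi$. If $z\in A$, take $u$ and $u'$ on $A$ just before and just after $z$. Otherwise $z$ is interior to the chord, and only the case $u,u'\in\Pi$ needs attention. Since $[x,w]$ misses $T$, one end, say $u$, is an interior point of $A$, so $\gamma$ crosses $\Pi$ there. Move $u'$ slightly along $A$ so that it leaves $\Pi$. Then move $u$ slightly to the opposite side, so that the distances of $u$ and $u'$ from $\Pi$ are in the original ratio $|u-z|:|u'-z|$. The new chord crosses $\Pi$ near $z$, and hence inside $T$.

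Name the ends so that $u$ precedes $u'$ on $A$. The edges $[x,u]$ and $[u',w]$ leave $\Pi$ on opposite sides, so the hexagon $H=(p,x,u,u',w,y)$ completes the cross. Its loop $L_2$ is the triangle $X''yp$, and $L_1$ pierces this triangle exactly once. Thus $\lambda(H)=\pm1$, which contradicts Proposition \ref{hexagon}.
\end{proof}

\begin{prp}\label{unlinked}
If $P$ completes the cross and all its edges other than $[p,x]$ and $[w,y]$ are short, then $\lambda(P)=0$.
\end{prp}

\begin{proof}
Suppose $\lambda(P)\neq 0$. We will find $a\in A$ and $b\in B$ for which $[w,a]$ crosses $[p,b]$, and use them to build a hexagon that contradicts Proposition \ref{hexagon}.

\emph{Step 1: replacing the edges by arcs.}
Deform each short edge $[\gamma(r),\gamma(s)]$ of $L_1$ and $L_2$ to the arc it spans, through the paths $\gamma([r,t])\cup[\gamma(t),\gamma(s)]$ with $r\leq t\leq s$. During this homotopy, $L_1$ stays in the union of $S$ and the short chords of $A$, while $L_2$ stays in the union of $T$ and the short chords of $B$. These two sets are disjoint, by Proposition \ref{chords} and because $A\cap B=\emptyset$. So the linking number is still nonzero if we now take
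\[ L_1=A\cup[w,X']\cup[X',x],\qquad L_2=B\cup[p,X'']\cup[X'',y]. \]

\emph{Step 2: finding a second crossing.}
The loop $L_1$ contracts within the cone over it with apex $w$. This cone lies in the union of $S$ and the chords $[w,a]$ with $a\in A$. Let $h(z)=\eta p+(1-\eta)z$. For all small $\eta>0$, the loop $h(L_2)$ still has nonzero linking number with $L_1$, so it meets the cone. Now $h(L_2)\subseteq T\cup h(B)$. By Proposition \ref{chords}, $T$ misses the cone, and $h(B)$ misses $S$ because $h(b)$ lies on the chord $[p,b]$ of $B$. Hence there are $a\in A$, $b\in B$ and $\mu\in[0,1]$ with
\begin{equation}\label{meet}
\eta p+(1-\eta)b=\mu w+(1-\mu)a .
\end{equation}
For small $\eta$, the distance from $h(B)$ to $A$ is bounded below, so the point \eqref{meet} stays away from both $a$ and $w$. Thus $a\neq w$ and $\mu_0\leq\mu<1$, where $\mu_0>0$ does not depend on $\eta$. The line $pw$ contains no third point of $\gamma$, so $a$ is off this line. Then $p\notin[w,a]$, so $b\neq p$, and $b$ is off this line too. Therefore $[w,a]$ and $[p,b]$ cross at a single point $Y$, interior to both, in the plane $\Pi'$ through $p,w,a$.

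The pair $(a,b)$ determines $Y$, and hence $\eta$. Each $a$ occurs with only finitely many $b$, since $b\in\Pi'$. So infinitely many points $a$ occur as $\eta$ ranges over any interval $(0,\eta_0)$. By Proposition \ref{finite}, we can therefore choose $\eta$ as small as we like, with $a\notin\Pi$ and with $\gamma$ transverse to $\Pi'$ at $a$. Then $\Pi\cap\Pi'$ is the line $pw$, and $b\notin\Pi$.

\emph{Step 3: the hexagon.}
Consider the inscribed hexagon $H=(p,x,a,w,y,b)$. Its edges $[p,x]$ and $[w,y]$ lie in $\Pi$, and its edges $[a,w]$ and $[b,p]$ lie in $\Pi'$. Each of these four edges meets the line $pw$ only at an endpoint. The other two edges, $[x,a]$ and $[y,b]$, meet $\Pi\cup\Pi'$ only at their endpoints. So $X$ and $Y$ are the only self-intersections of $H$, unless $[x,a]$ meets $[y,b]$.

If those edges meet, then some nonconstant affine function $f$ vanishes at $x,y,a,b$. Write $X=\kappa p+(1-\kappa)x=\nu w+(1-\nu)y$, with $0<\kappa,\nu<1$. Applying $f$ to this equation and to \eqref{meet} gives
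\[ \kappa f(p)=\nu f(w),\qquad \eta f(p)=\mu f(w). \]
Since $p,w,x,a$ are not coplanar, $f(p)$ and $f(w)$ are not both zero. Hence $\eta=\mu\kappa/\nu\geq\mu_0\kappa/\nu$. We choose $\eta$ smaller than this constant, so the two edges are disjoint.

Finally, slide $a$ along $\gamma$ through $\Pi'$. The edge $[a,w]$ passes through the edge $[b,p]$, and the hexagons just before and just after this moment both complete the cross. The two edges belong to different loops of the smoothing at $X$, so the values of $\lambda$ on these two hexagons differ by $1$. One of them is nonzero, which contradicts Proposition \ref{hexagon}.
\end{proof}

\section{Sliding a Vertex}

\begin{proof}[Proof of Theorem 1]
Suppose no hexagon inscribed in $\gamma$ is a trefoil, and take the polygon of Proposition \ref{polygon}. Let $x$ travel along $\gamma$ from $v_1$ to $v_{n-1}$. When $x$ is at $v_i$, or strictly between $v_i$ and $v_{i+1}$, set
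\[ P(x)=(p,x,v_{i+1},\dots,v_n). \]
This closed curve varies continuously with $x$. By (C), $P(v_1)$ has the knot type of $K$, while $P(v_{n-1})$ is a triangle.

All edges of $P(x)$ other than $[p,x]$ belong to the polygon $(p,v_1,\dots,v_i,x,v_{i+1},\dots,v_n)$, which has short edges and so is embedded. By condition 1), the line $px$ contains none of $v_{i+1},\dots,v_n$. So $P(x)$ can fail to be embedded only if $[p,x]$ crosses an edge $[v_j,v_{j+1}]$ with $i<j<n$, at a point interior to both. In that case $x\in\Pi_j$, which happens for only finitely many $x$. Moreover, by condition 2), there is only one such $j$, and $x\neq v_i$ because $v_i\in\Pi_i$.

At each of these moments, conditions 1) and 2) show that $(p,x,v_j,v_{j+1})$ is a cross, and $P(x)$ completes it. Proposition \ref{unlinked} gives $\lambda(P(x))=0$, so $a_2$ does not change as $x$ passes through. At all other times $P(x)$ moves through embedded polygons and keeps its knot type. Hence $a_2(K)$ equals $a_2$ of a triangle, which is zero. This is a contradiction.
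\end{proof}

\section{Questions}

The proof gives slightly more than was stated. The point $p$ is a vertex of every hexagon we used and is never moved, so almost every point of $\gamma$ is a vertex of an inscribed trefoil. Also, analyticity was used only to prove Proposition \ref{finite}. The theorem therefore holds for every regular $C^1$ knot with $a_2\neq0$ that has those two finiteness properties. Can the argument be adapted to knots that contain planar arcs, where our general position is no longer available?

Knots with $a_2\neq0$ have alternating quadrisecants by \cite{BCSS}, and Denne \cite{D} extended this to all nontrivial knots. Hugelmeyer suggested that inscribed trefoils may exist in the same generality. Proposition \ref{unlinked} shows only that the two loops at a cross have linking number zero. In the absence of inscribed trefoils, must the two resolutions of $P$ have the same knot type? If so, the proof above would apply to every nontrivial analytic knot.

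\end{document}
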